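\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\vect}{vec}

\title{Lower bounds on the normal curvature of flat tori\\ and on the range of quadratic eigenmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed flat $n$-manifold isometrically immersed in the unit ball of $\R^{n+p}$ has normal curvature at least $c\,n^3/p^{5/2}$, where $c>0$ is an absolute constant. Hence, when the ambient dimension is at most a constant multiple of $n$, the least curvature of a flat torus has order $\sqrt n$, which is the curvature of the Clifford torus. Bounded curvature requires codimension at least of order $n^{6/5}$. The estimate is pointwise and also applies to local immersions between space forms. The same method shows that a quadratic eigenmap $\Sph^{n-1}\to\Sph^{p-1}$ satisfies $p\geq n^{6/5}/600$.
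\end{abstract}

\section{Introduction}

A large manifold has to bend in order to fit into a small ball, and additional dimensions allow it to bend more gently. The quantitative study of this trade-off was initiated by Gromov \cite{Gr1,Gr2,Gr3}. For a smooth immersion $f:M\to\R^N$ with second fundamental form $\II$, the \emph{normal curvature} at $z\in M$ is
\begin{equation}\label{eq:curv}
\curv_z(f)\ :=\ \max_{v\in T_zM,\ |v|=1}|\II(v,v)|,
\end{equation}
and $\curv(f):=\sup_z\curv_z(f)$. The basic problem is to determine the least value of $\curv(f)$ among immersions into the closed unit ball $B^N\subset\R^N$.

In orthonormal bases, $\II$ is a system $H=(H_1,\dots,H_p)$ of real symmetric $n\times n$ matrices, where $n=\dim M$ and $p=N-n$. The number \eqref{eq:curv} is the \emph{spectral norm} of the corresponding $n\times n\times p$ tensor. Generic tensors have small spectral norm compared with their Frobenius norm already when $p$ is proportional to $n$. We show that this cannot happen when the tensor satisfies the Gauss equation of a flat metric, or the equation that defines a quadratic eigenmap.

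\subsection{Flat tori}

Let $\mathcal K(n,N)$ be the infimum of $\curv(f)$ over all flat $n$-tori and all their isometric immersions $f$ into $B^N$. By a theorem of Tompkins \cite{To}, such immersions exist only if $N\geq 2n$. The \emph{Clifford torus}, the product of $n$ circles of radius $1/\sqrt n$, lies in $B^{2n}$ and has curvature $\sqrt n$. Using subtori of larger Clifford tori and almost Euclidean sections of $\ell_4$, Gromov \cite{Gr2} obtained
\begin{equation}\label{eq:gromov}
\mathcal K(n,N)\ \leq\ C\left(1+\frac{n}{\sqrt N}\right),\qquad N\geq 2n.
\end{equation}
He also constructed flat tori of curvature $\sqrt{3n/(n+2)}$ for large $N$, and Petrunin \cite{Pe} proved that no immersed torus in a unit ball has smaller curvature.

It is natural to ask whether the growth with $n$ in \eqref{eq:gromov} is necessary. For $N=2n$ the second fundamental form can be studied through Cartan's normal form \cite{Ca,Mo}, but that normal form is not available in larger codimension. The lower bounds that come from scalar curvature \cite{Gr1,Pe} stay bounded for $N\geq2n$, and so does the bound $\sqrt{n/p}$ obtained from the mean curvature vector. To our knowledge, it was not known whether $\mathcal K(n,3n)$ is unbounded. Our main theorem determines the order of $\mathcal K(n,N)$ in every linear dimension.

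\begin{theo}\label{thm:flat}
Let $M$ be a closed flat $n$-manifold and let $f:M\to B^{n+p}$ be an isometric immersion. Then
\begin{equation}\label{eq:flat}
\curv(f)\ \geq\ 2^{-18}\,\frac{n^3}{p^{5/2}}.
\end{equation}
In particular, for $C\geq2$ and $2n\leq N\leq Cn$ we have
\begin{equation}\label{eq:linear}
\frac{2^{-18}}{(C-1)^{5/2}}\,\sqrt n\ \leq\ \mathcal K(n,N)\ \leq\ \sqrt n .
\end{equation}
\end{theo}

\begin{remark}
By \eqref{eq:flat}, a bound on the curvature that does not depend on $n$ forces the codimension to be at least of order $n^{6/5}$, while by \eqref{eq:gromov} codimension of order $n^2$ suffices. We do not close this gap. We have not tried to optimize the numerical constants.
\end{remark}

\subsection{Space forms}

A classical theorem of Cartan and Otsuki \cite{Ca,Ot} states that a local isometric immersion of an $n$-dimensional space form into a space form of larger curvature has codimension at least $n-1$. The proof of Theorem~\ref{thm:flat} takes place at a single point, so it also shows how much such an immersion must bend when the codimension is larger.

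\begin{theo}\label{thm:space}
Let $f$ be an isometric immersion of an $n$-manifold of constant curvature $K$ into an $(n+p)$-manifold of constant curvature $K+\delta$, where $\delta>0$. Then at every point $z$,
\[
\curv_z(f)^2\ \geq\ \delta\left(2^{-36}\,\frac{n^6}{(p+1)^5}-1\right).
\]
\end{theo}

For example, every piece of hyperbolic $n$-space isometrically immersed in $\R^{Cn}$ has normal curvature at least of order $\sqrt n$ at each of its points. The Clifford torus in $\Sph^{2n-1}$, for which $\delta=1$ and $\curv_z(f)^2=n-1$, shows that the order in Theorem~\ref{thm:space} is optimal when $p=O(n)$.

\subsection{Quadratic eigenmaps}

A \emph{quadratic eigenmap} is a map $\Sph^{n-1}\to\Sph^{p-1}$ whose components are harmonic quadratic forms. Equivalently, it is an identity
\begin{equation}\label{eq:eigenmap}
(x^\T H_1x)^2+\dots+(x^\T H_px)^2\ =\ |x|^4,\qquad x\in\R^n,
\end{equation}
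with real symmetric traceless matrices $H_i$. The Hopf fibrations are examples, and so is the Veronese map, for which $p=(n+2)(n-1)/2$. The question of how small the range of an eigenmap can be goes back to the work of do Carmo and Wallach \cite{DW} on minimal immersions, see \cite{Toth1,Toth2,HMX}. The lower bounds for quadratic eigenmaps that we found in the literature, including the topological ones of Wood \cite{Wo} and Yiu \cite{Yi}, are linear in $n$. We improve them by a power of $n$.

\begin{theo}\label{thm:eigen}
For $n\geq2$, every quadratic eigenmap $\Sph^{n-1}\to\Sph^{p-1}$ satisfies
\[
p\ \geq\ \frac{n^{6/5}}{600}.
\]
\end{theo}

\begin{remark}
A norm-preserving bilinear map $\mu:\R^s\times\R^s\to\R^r$ gives the eigenmap $(|x|^2-|y|^2,\,2\mu(x,y))$. In this special case the exponent $6/5$ was obtained for integer coefficients by Hrube\v s, Wigderson and Yehudayoff \cite{HWY}. Superlinear bounds for such bilinear maps have recently been proved algebraically by Liu and by Sra, as reported in \cite[Sect.~1.1]{Raz}, and we claim nothing new about them.

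For general eigenmaps, positivity is essential. Indeed, for $n\geq3$,
\begin{align*}
|x|^4\ &=\ \Big((n-1)x_1^2-\sum_{a\geq2}x_a^2\Big)^2+2n\sum_{a\geq2}(x_1x_a)^2-n(n-2)\,x_1^4,\\
x_1^4\ &=\ (x_1^2-x_2^2)(x_1^2-x_3^2)+(x_1x_2)^2+(x_1x_3)^2-(x_2x_3)^2,
\end{align*}
so over $\C$ the identity \eqref{eq:eigenmap} has a traceless solution with $p\leq n+5$.
\end{remark}

\subsection*{Organization}

All three theorems come from comparing two estimates of the \emph{twisted trace}
\[
Z(H)\ :=\ \sum_{i,j,l=1}^p\tr\,(H_iH_jH_lH_iH_jH_l).
\]
Section~\ref{sec:prelim} fixes notation and recalls a multiplicativity theorem for spectral norms. In Section~\ref{sec:upper} we bound $|Z(H)|$ from above in terms of the spectral norm, for an arbitrary system $H$. In Section~\ref{sec:lower} we show that the Gauss equation makes $Z(H)$ large and positive, and that \eqref{eq:eigenmap} makes it large and negative, when $p$ is small. The appendix contains a proof of the multiplicativity theorem.

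\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the operator norm of a matrix, $\|\cdot\|_F$ for its Frobenius norm, and $|\cdot|$ for the Euclidean norm of a vector. The symbol $\preceq$ denotes the positive semidefinite order.

\subsection{Systems of quadratic forms}

A \emph{system} is a tuple $H=(H_1,\dots,H_p)$ of real symmetric $n\times n$ matrices. Its spectral norm is
\begin{equation}\label{eq:kappa}
\kappa(H)\ :=\ \max_{|x|=1}\Big(\sum_i(x^\T H_ix)^2\Big)^{1/2}\ =\ \max_{|x|=|y|=1}\Big(\sum_i(x^\T H_iy)^2\Big)^{1/2},
\end{equation}
where $x,y\in\R^n$. The two maxima agree because both equal $\max_{|c|=1}\|\sum_ic_iH_i\|$. Let $G=(\tr H_iH_j)_{i,j}$ be the Gram matrix. For a nonzero system we set
\[
t(H):=\tr G,\qquad \lambda(H):=\|G\|,\qquad \Lambda(H):=\left(\frac{\tr G^3}{\tr G}\right)^{1/2},\qquad \sigma(H):=\Big\|\sum_iH_i^2\Big\|,
\]
and we omit the argument when it is clear. H\"older's inequality gives
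\begin{equation}\label{eq:holder}
\Lambda\ \geq\ \frac{t}{\rank G}\ \geq\ \frac tp.
\end{equation}

Consider the tensor $S_{abcd}:=\sum_iH_i(a,b)H_i(c,d)$ and the following self-adjoint operators on $\R^{n\times n}$:
\[
\Phi(X):=\sum_iH_iXH_i,\qquad Q(X):=\sum_i\tr(H_iX)\,H_i,\qquad J(X):=X^\T .
\]
The nonzero eigenvalues of $Q$ are those of $G$. The operators $X\mapsto AXA^\T$ and $X\mapsto AX^\T A^\T$ have traces $(\tr A)^2$ and $\tr(A^2)$, respectively. Taking $A=H_iH_jH_l$ and summing, we obtain
\begin{equation}\label{eq:traces}
\tr(\Phi^3)\ =\ \sum_{i,j,l}\big(\tr H_iH_jH_l\big)^2\ \geq\ 0,\qquad \tr(\Phi^3J)\ =\ Z(H).
\end{equation}
An orthogonal change of basis in $\R^p$ does not change $S$. Therefore it does not change $\kappa$, $\sigma$, $Z$ or the spectrum of $G$.

We call a system \emph{flat} if $S$ is symmetric in all four indices. This is equivalent to $S_{abcd}=S_{adcb}$, which is the Gauss equation of a flat submanifold of Euclidean space. For a flat system $\Phi=Q=QJ$. Hence
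\begin{equation}\label{eq:flatid}
\sum_iH_i^2\ =\ \sum_i(\tr H_i)\,H_i,\qquad Z(H)\ =\ \tr G^3\ =\ t\Lambda^2 .
\end{equation}

\subsection{Spectral norms of tensor powers}

Let $T\in\R^{n_1}\otimes\R^{n_2}\otimes\R^{n_3}$ and $k\geq1$. Let $I=\{1,\dots,k,1',\dots,k'\}$ be a set of $2k$ \emph{slots}. For $x\in(\C^{n_1})^{\otimes I}$, $y\in(\C^{n_2})^{\otimes I}$ and $w\in(\C^{n_3})^{\otimes I}$ put
\begin{equation}\label{eq:Pk}
P_k(x,y,w)\ :=\ \sum_{a,b,c}x_a\,y_b\,w_c\prod_{s\in I}T_{a_sb_sc_s},\qquad
\nu_k(T)\ :=\ \max_{|x|=|y|=|w|=1}|P_k(x,y,w)|.
\end{equation}
Thus $\nu_k(T)$ is the complex spectral norm of the $2k$-th Kronecker power of $T$. For $k=1$ the arguments are matrices, and
\[
\nu(T)\ :=\ \nu_1(T)\ =\ \max_{\|X\|_F=\|Y\|_F=\|W\|_F=1}|\langle T,(X\otimes Y\otimes W)T\rangle|.
\]
The spectral norm is not multiplicative in general, but it becomes so once a tensor is paired with its conjugate. This was recently established in \cite{Mult}. We need the following case, which we prove in the appendix.

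\begin{theo}\label{thm:mult}
For every real tensor $T$ of order three and every $k\geq1$ we have $\nu_k(T)=\nu(T)^k$.
\end{theo}

For the tensor of a system, $\nu$ is controlled by the spectral norm.

\begin{lem}\label{lem:nu}
Let $H$ be a system and $T_{abi}=H_i(a,b)$. Then $\nu(T)\leq\sqrt2\,\kappa(H)\,\lambda(H)^{1/2}$.
\end{lem}

\begin{proof}
Let $L:\C^n\otimes\C^n\to\C^p$ be given by $L(x\otimes y)=(x^\T H_iy)_i$, so that $\|L\|^2=\lambda$. Write $x=x_1+\sqrt{-1}\,x_2$ and $y=y_1+\sqrt{-1}\,y_2$ with real vectors. By \eqref{eq:kappa},
\[
|L(x\otimes y)|^2\ \leq\ \kappa^2\big(|x_1||y_1|+|x_2||y_2|\big)^2+\kappa^2\big(|x_1||y_2|+|x_2||y_1|\big)^2\ \leq\ 2\kappa^2|x|^2|y|^2 .
\]
Summing over the columns of $X$ and $Y$ gives $\|L(X\otimes Y)\|_F\leq\sqrt2\,\kappa\|X\|_F\|Y\|_F$. For matrices of unit Frobenius norm we conclude that
\[
|\langle T,(X\otimes Y\otimes W)T\rangle|\ \leq\ \|L(X\otimes Y)L^\T\|_F\ \leq\ \sqrt2\,\kappa\,\lambda^{1/2}.\qedhere
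\]
\end{proof}

\section{Upper bound on the twisted trace}\label{sec:upper}

The goal of this section is the following inequality. It holds for all systems, and $n$ and $p$ do not appear in it.

\begin{theo}\label{thm:twisted}
Every nonzero system $H$ satisfies
\begin{equation}\label{eq:twisted}
|Z(H)|\ \leq\ 150\,\kappa^{1/2}\,\sigma\,t\,\Lambda^{3/4}.
\end{equation}
\end{theo}

We first obtain a bound with $\lambda$ in place of $\Lambda$, and then decompose the spectrum of $G$ dyadically. For the second step we need to allow three different systems $H,H',H''$ on $\R^n$, so we define
\[
Z(H,H',H'')\ :=\ \sum_{i,j,l}\tr\,(H_iH'_jH''_lH_iH'_jH''_l).
\]
This expression is symmetric in its three arguments, because the trace is invariant under cyclic permutations and under transposition.

\subsection{Trilinear forms with matrix arguments}

The first proposition is a three-factor analogue of Haagerup's Cauchy--Schwarz inequality. The quantity $\|\sum_aA_a\otimes A_a\|^{1/2}$ in it is the norm of Pisier's operator Hilbert space, see \cite{Pi}.

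\begin{prop}\label{prop:matrix}
Let $T\in\R^{n_1}\otimes\R^{n_2}\otimes\R^{n_3}$. Let $(A_a)$, $(B_b)$ and $(C_c)$ be families of real rectangular matrices, with a common size within each family. Then
\[
\Big\|\sum_{a,b,c}T_{abc}\,A_a\otimes B_b\otimes C_c\Big\|^2\ \leq\ \nu(T)\,\Big\|\sum_aA_a\otimes A_a\Big\|\,\Big\|\sum_bB_b\otimes B_b\Big\|\,\Big\|\sum_cC_c\otimes C_c\Big\|.
\]
\end{prop}

\begin{prop}\label{prop:three}
Let $H,H',H''$ be systems on $\R^n$, each with spectral norm at most $\kappa$ and with $\sigma(\cdot)\leq\sigma$. Then
\[
|Z(H,H',H'')|\ \leq\ 2^{1/4}\,\kappa^{1/2}\,\sigma\,\big(t(H)\,t(H'')\big)^{1/2}\big(\lambda(H)\lambda(H')\lambda(H'')\big)^{1/4}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
Denote the matrix on the left by $\mathcal T$ and the three sums on the right by $\mathcal A,\mathcal B,\mathcal C$. For $k\geq1$ define $x\in(\R^{n_1})^{\otimes I}$ by
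\[
x_a\ :=\ \tr\big(A_{a_1}^\T A_{a_{1'}}\cdots A_{a_k}^\T A_{a_{k'}}\big),
\]
and define $y$ and $w$ in the same way from $(B_b)$ and $(C_c)$. Expanding the products gives
\[
\tr\big((\mathcal T^\T\mathcal T)^k\big)\ =\ P_k(x,y,w),\qquad |x|^2\ =\ \tr\big((\mathcal A^\T\mathcal A)^k\big)\ \leq\ d_A^2\,\|\mathcal A\|^{2k},
\]
where $d_A$ is the number of columns of the matrices $A_a$. Analogous bounds hold for $y$ and $w$. By Theorem~\ref{thm:mult},
\[
\|\mathcal T\|^{2k}\ \leq\ d_Ad_Bd_C\,\big(\nu(T)\,\|\mathcal A\|\,\|\mathcal B\|\,\|\mathcal C\|\big)^k .
\]
We take $k$-th roots and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
In coordinates,
\begin{equation}\label{eq:hexagon}
Z(H,H',H'')\ =\ \sum H_i(a,b)\,H'_j(b,c)\,H''_l(c,d)\,H_i(d,e)\,H'_j(e,g)\,H''_l(g,a),
\end{equation}
where the sum runs over all nine indices. We regard the first and third factors as vectors, the fifth as a trilinear form, and the remaining three as its matrix arguments. More precisely, let
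\[
\psi_{iab}:=H_i(a,b),\qquad \varphi_{dlc}:=H''_l(c,d),\qquad A_e(d,i):=H_i(d,e),\qquad B_g(l,a):=H''_l(g,a),
\]
and let
\[
\mathcal T\ :=\ \sum_{e,g,j}H'_j(e,g)\;A_e\otimes B_g\otimes H'_j .
\]
Then \eqref{eq:hexagon} equals $\langle\varphi,\mathcal T\psi\rangle$. Moreover, $|\psi|^2=t(H)$ and $|\varphi|^2=t(H'')$.

It remains to bound $\|\mathcal T\|$. Any family of matrices satisfies
\[
\Big\|\sum_eA_e\otimes A_e\Big\|\ =\ \Big\|\sum_e(A_e\otimes \mathrm{Id})(\mathrm{Id}\otimes A_e)\Big\|\ \leq\ \Big\|\sum_eA_eA_e^\T\Big\|^{1/2}\Big\|\sum_eA_e^\T A_e\Big\|^{1/2}.
\]
In our case $\sum_eA_eA_e^\T=\sum_iH_i^2$, and $\sum_eA_e^\T A_e$ is the Gram matrix of $H$. Likewise, $\sum_gB_g^\T B_g=\sum_l(H''_l)^2$, and $\sum_gB_gB_g^\T$ is the Gram matrix of $H''$. Hence
\[
\Big\|\sum_eA_e\otimes A_e\Big\|\leq\big(\sigma\lambda(H)\big)^{1/2},\quad
\Big\|\sum_gB_g\otimes B_g\Big\|\leq\big(\sigma\lambda(H'')\big)^{1/2},\quad
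\Big\|\sum_jH'_j\otimes H'_j\Big\|\leq\sigma .
\]
Proposition~\ref{prop:matrix} and Lemma~\ref{lem:nu}, applied to the tensor of $H'$, now give
\[
\|\mathcal T\|^2\ \leq\ \sqrt2\,\kappa\,\sigma^2\big(\lambda(H)\lambda(H')\lambda(H'')\big)^{1/2},
\]
and the claim follows.
\end{proof}

\subsection{Decomposition of the spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
After an orthogonal change of basis in $\R^p$, the matrix $G$ is diagonal with entries $\lambda_i=\|H_i\|_F^2$. Let $H^{(0)}$ consist of the matrices $H_i$ with $\lambda_i\leq\Lambda$. For $u\geq1$ let $H^{(u)}$ consist of those with $2^{u-1}\Lambda<\lambda_i\leq2^u\Lambda$. Passing to a subsystem does not increase $\kappa$ or $\sigma$. Since $\sum_i\lambda_i^3=t\Lambda^2$, for all $u\geq0$ we have
\[
\lambda(H^{(u)})\ \leq\ 2^u\Lambda,\qquad t(H^{(u)})\ \leq\ 4^{1-u}\,t .
\]
Proposition~\ref{prop:three} therefore yields
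\[
|Z(H^{(u)},H^{(v)},H^{(w)})|\ \leq\ 2^{9/4}\,\kappa^{1/2}\sigma\,t\,\Lambda^{3/4}\;2^{\frac v4-\frac34(u+w)} .
\]
The number $Z(H)$ is the sum of $Z(H^{(u)},H^{(v)},H^{(w)})$ over all triples $(u,v,w)$. By symmetry, we can always move the smallest of the three indices to the middle position. Thus
\[
\frac{|Z(H)|}{\kappa^{1/2}\sigma\,t\,\Lambda^{3/4}}\ \leq\ 3\cdot2^{9/4}\sum_{v\geq0}\ \sum_{u,w\geq v}2^{\frac v4-\frac34(u+w)}\ =\ \frac{3\cdot2^{9/4}}{(1-2^{-3/4})^2\,(1-2^{-5/4})}\ <\ 150 .\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we combine Theorem~\ref{thm:twisted} with lower bounds on $|Z(H)|$ and prove the theorems of the introduction.

\subsection{Flat systems}

Theorems~\ref{thm:flat} and~\ref{thm:space} both reduce to the following algebraic statement.

\begin{prop}\label{prop:flat}
Let $H=(H_1,\dots,H_p)$ be a flat system on $\R^n$ with $H_1\succeq\mathrm{Id}$. Then
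\[
\kappa(H)\ \geq\ 2^{-18}\,\frac{n^3}{p^{5/2}}.
\]
\end{prop}

Inequality \eqref{eq:twisted} is effective only when $\sigma$ is comparable to $t/n$, which need not hold for a given system. We arrange it by a linear change of variables. The argument is a constrained version of the variational construction of isotropic position, compare \cite{Fo}. The constraint ensures that the spectral norm does not increase.

\begin{lem}\label{lem:position}
Under the assumptions of Proposition~\ref{prop:flat}, there is a flat system $\widetilde H=(\widetilde H_1,\dots,\widetilde H_p)$ on $\R^n$ with
\[
\kappa(\widetilde H)\leq\kappa(H),\qquad \sigma(\widetilde H)\leq\frac n4,\qquad t(\widetilde H)\geq\frac{n^2}{8}.
\]
\end{lem}

\begin{proof}
Consider the function
\[
E(P)\ :=\ \frac12\sum_i(\tr H_iP)^2-\frac n4\ln\det P
\]
on the set of symmetric matrices with $0\prec P\preceq\mathrm{Id}$. It tends to infinity as $\det P\to0$, so it has a minimizer $P$. Put $\widetilde H_i:=P^{1/2}H_iP^{1/2}$. This system is flat, and $\kappa(\widetilde H)\leq\kappa(H)$ because $\|P\|\leq1$. By \eqref{eq:flatid},
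\[
D\ :=\ \sum_i\widetilde H_i^2\ =\ \sum_i(\tr\widetilde H_i)\,\widetilde H_i .
\]
Call a symmetric matrix $\Delta$ \emph{admissible} if $P+\varepsilon P^{1/2}\Delta P^{1/2}\preceq\mathrm{Id}$ for all small $\varepsilon>0$. Differentiating $E$ in such a direction gives
\begin{equation}\label{eq:firstorder}
\tr(D\Delta)\ \geq\ \frac n4\tr\Delta .
\end{equation}
Every $\Delta\preceq0$ is admissible. Hence $D\preceq\frac n4\mathrm{Id}$, which is the bound on $\sigma(\widetilde H)$.

Let $m$ be the multiplicity of $1$ as an eigenvalue of $P$. Using $H_1\succeq\mathrm{Id}$, we obtain
\[
m^2\ \leq\ (\tr P)^2\ \leq\ (\tr H_1P)^2\ \leq\ \sum_i(\tr\widetilde H_i)^2\ =\ \tr D\ \leq\ \frac{n^2}4,
\]
so $m\leq n/2$. The orthogonal projection $\Pi$ onto the sum of the other eigenspaces of $P$ is admissible. By \eqref{eq:firstorder},
\[
t(\widetilde H)\ =\ \tr D\ \geq\ \tr(D\Pi)\ \geq\ \frac n4(n-m)\ \geq\ \frac{n^2}8 .\qedhere
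\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
We apply \eqref{eq:flatid} and Theorem~\ref{thm:twisted} to the system $\widetilde H$ of Lemma~\ref{lem:position}. They give $t\Lambda^2\leq150\,\kappa^{1/2}\sigma t\Lambda^{3/4}$, that is, $\kappa\geq\Lambda^{5/2}/(150\,\sigma)^2$. By \eqref{eq:holder}, $\Lambda\geq n^2/(8p)$. Therefore
\[
\kappa(H)\ \geq\ \kappa(\widetilde H)\ \geq\ \frac{16}{150^2\cdot8^{5/2}}\cdot\frac{n^3}{p^{5/2}}\ \geq\ 2^{-18}\,\frac{n^3}{p^{5/2}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $z\in M$ be a point where $|f|$ attains its maximum $\rho\in(0,1]$. Then $\xi:=-f(z)/\rho$ is a unit normal vector at $z$. The Hessian of $|f|^2/2$ at $z$ is negative semidefinite, so $|v|^2+\langle\II(v,v),f(z)\rangle\leq0$ for all $v\in T_zM$. It follows that $\langle\II(v,v),\xi\rangle\geq|v|^2$.

Write $\II$ as a system $H$, using an orthonormal basis of $T_zM$ and an orthonormal normal basis that starts with $\xi$. Then $H_1\succeq\mathrm{Id}$, the system is flat by the Gauss equation, and $\kappa(H)=\curv_z(f)$. Proposition~\ref{prop:flat} gives \eqref{eq:flat}. The lower bound in \eqref{eq:linear} follows because $p\leq(C-1)n$, and the upper bound is given by the Clifford torus.
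\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $H$ be the system that represents $\II$ at $z$. The Gauss equation reads
\[
S_{abcd}-S_{adcb}\ =\ -\delta\,(\delta_{ab}\delta_{cd}-\delta_{ad}\delta_{cb}),
\]
where $\delta_{ab}$ is the Kronecker symbol. As in \cite{Mo}, we adjoin the metric to the second fundamental form: the system $(\mathrm{Id},\,H_1/\sqrt\delta,\dots,H_p/\sqrt\delta)$ is flat. It has $p+1$ members, and its squared spectral norm equals $1+\curv_z(f)^2/\delta$. The claim follows from Proposition~\ref{prop:flat}.
\end{proof}

\subsection{Quadratic eigenmaps}

For an eigenmap the tensor $S$ is not symmetric, and we cannot compute $Z(H)$ exactly. The identity \eqref{eq:eigenmap} determines $\Phi$ on symmetric matrices only. Its contribution on skew-symmetric matrices is controlled by the inequality in \eqref{eq:traces}.

\begin{prop}\label{prop:eigen}
Let $n\geq2$ and let $H$ be a system of traceless matrices that satisfies \eqref{eq:eigenmap}. Then $\kappa=1$, $\sigma=(n+2)/2$, $t=n\sigma$, $\Lambda\geq1$, and
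\begin{equation}\label{eq:eigenZ}
-Z(H)\ \geq\ t\left(\frac{\Lambda^2}{16}-\sigma-3\right).
\end{equation}
\end{prop}

\begin{proof}
The equality $\kappa=1$ is immediate from \eqref{eq:eigenmap}. Polarizing that identity, we get
\[
S_{abcd}+S_{acbd}+S_{adbc}\ =\ \delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}.
\]
Contraction with a symmetric matrix $X$ gives
\begin{equation}\label{eq:threeterm}
Q(X)+2\Phi(X)\ =\ (\tr X)\,\mathrm{Id}+2X .
\end{equation}
Since the $H_i$ are traceless, $Q(\mathrm{Id})=0$. Thus $\sum_iH_i^2=\Phi(\mathrm{Id})=\frac{n+2}2\mathrm{Id}$, which gives the values of $\sigma$ and $t$. The space of traceless symmetric matrices has dimension $d=(n-1)\sigma$. Hence $\rank G\leq d\leq t$, and $\Lambda\geq1$ by \eqref{eq:holder}.

The operator $\Phi$ commutes with $J$. Let $\Phi_+$ and $\Phi_-$ be its restrictions to symmetric and skew-symmetric matrices. By \eqref{eq:traces},
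\[
Z(H)\ =\ \tr\Phi_+^3-\tr\Phi_-^3\qquad\text{and}\qquad \tr\Phi_+^3+\tr\Phi_-^3\ \geq\ 0,
\]
and so $Z(H)\leq2\tr\Phi_+^3$.

Let $q_1,\dots,q_d\geq0$ be the eigenvalues of $Q$ on traceless symmetric matrices, so that $\sum_aq_a^3=t\Lambda^2$. By \eqref{eq:threeterm}, the eigenvalues of $\Phi_+$ are $\sigma$ and the numbers $1-q_a/2$. For $u\geq0$ we have
\[
(1-u)^3\ =\ 1-\frac{u^3}4-3u\Big(1-\frac u2\Big)^2\ \leq\ 1-\frac{u^3}4 .
\]
Therefore $\tr\Phi_+^3\leq\sigma^3+d-t\Lambda^2/32$. Finally,
\[
2\sigma^3+2d\ =\ t\cdot\frac{2\sigma^2+2(n-1)}{n}\ =\ t\Big(\frac n2+4\Big)\ =\ t\,(\sigma+3),
\]
which proves \eqref{eq:eigenZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
We compare \eqref{eq:eigenZ} with \eqref{eq:twisted}. Since $\sigma\geq2$ and $\Lambda\geq1$,
\[
\frac{\Lambda^2}{16}\ \leq\ \sigma+3+150\,\sigma\Lambda^{3/4}\ \leq\ \frac{305}{2}\,\sigma\Lambda^{3/4}.
\]
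Hence $\Lambda\leq(2440\,\sigma)^{4/5}$. By \eqref{eq:holder} and $\sigma\geq n/2$,
\[
p\ \geq\ \frac{t}{\Lambda}\ \geq\ \frac{n\,\sigma^{1/5}}{2440^{4/5}}\ \geq\ \frac{n^{6/5}}{2^{1/5}\cdot2440^{4/5}}\ \geq\ \frac{n^{6/5}}{600}.\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

To keep the paper self-contained, we prove the case of the multiplicativity theorem of \cite{Mult} that was used above. The argument combines reflection positivity, in the spirit of \cite{FILS}, with the symmetric subspace estimate of \cite{CKR}.

\subsection{Proof of Theorem~\ref{thm:mult}}

We may assume that $T\neq0$. Taking tensor products of maximizers in \eqref{eq:Pk} shows that $\nu_{mk}\geq\nu_k^m$, and in particular $\nu_k\geq\nu^k$. It is therefore enough to prove that
\begin{equation}\label{eq:poly}
\nu_k\ \leq\ D_1D_2D_3\,\nu^k,\qquad D_i:=\binom{k+n_i^2-1}{k}.
\end{equation}
Indeed, each $D_i$ is a polynomial in $k$, so applying \eqref{eq:poly} with $mk$ in place of $k$ and letting $m\to\infty$ gives $\nu_k\leq\nu^k$. To prove \eqref{eq:poly}, we find a maximizer of $|P_k|$ that is invariant under permutations of the pairs $(s,s')$.

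\medskip\noindent\emph{Reflections.}
A \emph{mirror} is an involution $\tau$ of $I$ without fixed points, together with a set $I_\tau$ containing one slot from each orbit. It turns a tensor $x$ into a square matrix $x_\tau$, with row index $(a_s)_{s\in I_\tau}$ and column index $(a_{\tau(s)})_{s\in I_\tau}$. Since $T$ is real and all slots carry the same tensor,
\[
P_k(x,y,w)\ =\ \langle T^{\otimes k},(x_\tau\otimes y_\tau\otimes w_\tau)\,T^{\otimes k}\rangle .
\]
For a square matrix $X$ let $X^{+}:=(X^*X)^{1/2}$ and $X^{-}:=(XX^*)^{1/2}$. Both have the same Frobenius norm as $X$, and both operations commute with tensor products. The polar decomposition and the Cauchy--Schwarz inequality give
\[
|\langle v,Xv\rangle|^2\ \leq\ \langle v,X^+v\rangle\,\langle v,X^-v\rangle .
\]
Consequently, if $(x,y,w)$ is a maximizer in \eqref{eq:Pk}, then so are the two triples of tensors with matrices $(x_\tau^+,y_\tau^+,w_\tau^+)$ and $(x_\tau^-,y_\tau^-,w_\tau^-)$. We call them the \emph{reflections} of $(x,y,w)$.

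We use $k$ mirrors. The mirror $\tau_0$ exchanges $s$ and $s'$ for every $s$, and $I_{\tau_0}=\{1,\dots,k\}$. For $1\leq j<k$, the mirror $\tau_j$ exchanges $j$ with $(j+1)'$, exchanges $j'$ with $j+1$, and exchanges $s$ with $s'$ for $s\neq j,j+1$. Here $I_{\tau_j}=\{j,j'\}\cup\{s:s\neq j,j+1\}$.

\medskip\noindent\emph{A reference tensor.}
Choose a finite set $\mathcal R$ of positive definite Hermitian matrices that spans $\C^{n_1\times n_1}$, and put
\[
r_a\ :=\ \sum_{R\in\mathcal R}\ \prod_{s=1}^kR(a_s,a_{s'}).
\]
Then
\[
r_{\tau_0}\ =\ \sum_{R\in\mathcal R}R^{\otimes k},\qquad r_{\tau_j}\ =\ \sum_{R\in\mathcal R}\vect(R)\vect(R)^*\otimes R^{\otimes(k-2)}\quad(1\leq j<k).
\]
All these matrices are positive definite. For $j\geq1$ this holds because the vectors $\vect(R)$ span the whole space and each $R^{\otimes(k-2)}$ is positive definite.

Let $\tau$ be one of our mirrors and let $x\neq0$. Write $X=x_\tau=UX^+$ with $U$ unitary. The Cauchy--Schwarz inequality for the matrices $(X^+)^{1/2}U^*r_\tau^{1/2}$ and $(X^+)^{1/2}r_\tau^{1/2}$ gives
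\begin{equation}\label{eq:reference}
|\langle r,x\rangle|^2\ =\ |\tr(r_\tau X)|^2\ \leq\ \tr(r_\tau X^-)\,\tr(r_\tau X^+).
\end{equation}
If equality holds, these two matrices are proportional. Since $r_\tau$ is invertible, $X^*=X^+U^*$ is then a scalar multiple of $X^+$. Thus equality in \eqref{eq:reference} implies that $x_\tau$ is a scalar multiple of a positive semidefinite matrix.

\medskip\noindent\emph{A symmetric maximizer.}
Define reference tensors $\hat r$ and $\check r$ for the second and third factors in the same way. Among all maximizers in \eqref{eq:Pk}, which form a compact set, choose one for which
\[
\Theta(x,y,w)\ :=\ |\langle r,x\rangle\,\langle\hat r,y\rangle\,\langle\check r,w\rangle|
\]
is largest. This largest value is positive, because $\Theta$ is positive on a reflection of any maximizer. After multiplying $x,y,w$ by scalars of modulus one, we may assume that the three inner products are positive.

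Fix one of the mirrors $\tau$. By \eqref{eq:reference}, $\Theta(x,y,w)^2$ is at most the product of the values of $\Theta$ on the two reflections. By our choice, each of these values is at most $\Theta(x,y,w)$. Hence equality holds in \eqref{eq:reference} for each of $x$, $y$ and $w$. Since $\langle r,x\rangle>0$, the matrix $x_\tau$ is positive semidefinite. In particular it is Hermitian, that is, $x_{a\circ\tau}=\overline{x_a}$.

It follows that $x$ is invariant under $\tau_0\tau_j$ for every $1\leq j<k$. This permutation exchanges the pairs $(j,j')$ and $(j+1,(j+1)')$ and fixes all other slots. So $x$ belongs to the $k$-th symmetric power of $\C^{n_1\times n_1}$, a space of dimension $D_1$. The same argument applies to $y$ and $w$.

\medskip\noindent\emph{Conclusion.}
By Schur's lemma,
\[
x\ =\ D_1\int\langle X^{\otimes k},x\rangle\,X^{\otimes k}\,\mathrm dX ,
\]
where $\mathrm dX$ is the uniform probability measure on the Frobenius unit sphere of $\C^{n_1\times n_1}$. The coefficients satisfy $|\langle X^{\otimes k},x\rangle|\leq1$, and analogous formulas hold for $y$ and $w$. For matrices $X,Y,W$ of unit Frobenius norm,
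\[
|P_k(X^{\otimes k},Y^{\otimes k},W^{\otimes k})|\ =\ |P_1(X,Y,W)|^k\ \leq\ \nu^k .
\]
By trilinearity, $\nu_k=|P_k(x,y,w)|\leq D_1D_2D_3\,\nu^k$. This is \eqref{eq:poly}, and the proof is complete. \qed

\end{document}
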